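# A short proof of the Bessaih–Olson–Titi error bounds for nudging with noisy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessaih, Olson and Titi proved explicit mean-square error bounds in $L^2$ and $H^1$ for nudging of the two-dimensional Navier–Stokes equations with noisy observations. Their $H^1$ proof uses the Brézis–Gallouet inequality, a logarithmic minimization lemma, and a uniform $H^2$ bound on the reference flow. We replace all three by one integration by parts and the Cauchy–Schwarz inequality for Fourier series. We recover all four of their bounds. For nodal-type observations the shorter proof also lowers the required nudging strength from order $G\log G$ to order $G\sqrt{\log G}$, where $G$ is the Grashof number.

## 1. Setting and statement

We work on the two-dimensional torus of side $L$. Let $H$, $V$ and $D(A)$ be the spaces of mean-zero, divergence-free fields in $L^2$, $H^1$ and $H^2$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and $\Pi$ for the Leray projector. Put
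$$
\|v\|=|\nabla v|,\qquad A=-\Delta,\qquad B(u,v)=\Pi(u\cdot\nabla v),\qquad \lambda_1=(2\pi/L)^2 .
$$
Let $C_{\rm L}$ be the constant in Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C_{\rm L}|v|\,\|v\|$.

Fix $\nu,\mu>0$ and $f\in H$, and let $G=|f|/(\nu^2\lambda_1)$. The reference flow $U\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);D(A))$ and the assimilated flow $u$ solve
$$
U'+\nu AU+B(U,U)=f, \tag{1}
$$
$$
du+[\nu Au+B(u,u)]\,dt=[f-\mu\Pi R_h(u-U)]\,dt+\mu\,dW. \tag{2}
$$
Here $R_h$ is a linear interpolation operator and $W$ is a Wiener process with covariance $Q$. The initial value $u(0)$ is deterministic and arbitrary. The projector $\Pi$ has been absorbed into $W$, which does not increase the traces below.

As in [BOT], there are two cases.

**Case I** (for example, volume averages). For $\varphi\in V$,
$$
|\varphi-R_h\varphi|^2\le c_1h^2\|\varphi\|^2,\qquad\text{and}\qquad 2c_1\mu h^2\le\nu .
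$$
The process $W$ is $H$-valued, and $u$ is an adapted solution with paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$.

**Case II** (for example, nodal values). For $\varphi\in D(A)$,
$$
|\varphi-R_h\varphi|^2\le c_1h^2\|\varphi\|^2+c_2h^4|A\varphi|^2,\qquad\text{and}\qquad 2\max(c_1,\sqrt{c_2})\,\mu h^2\le\nu .
$$
The process $W$ is $V$-valued, with $\Sigma=\operatorname{Tr}[A^{1/2}QA^{1/2}]$, and $u$ is an adapted solution with paths in $C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);D(A))$.

The theorem applies to every such solution. Well-posedness of (2) is a separate result of [BOT], and we use neither it nor the moment bounds that accompany it.

**Theorem.** *Let $v=u-U$ and $T>0$.*

**(I)** *In Case I, suppose $\mu\ge4C_{\rm L}^2\nu\lambda_1G^2$. Then*
$$
\limsup_{t\to\infty}\mathbb E|v(t)|^2\le\mu\operatorname{Tr}Q,
$$
$$
\limsup_{t\to\infty}\frac\nu T\int_t^{t+T}\mathbb E\|v\|^2\,d\tau\le\Big(\frac1T+\mu\Big)\mu\operatorname{Tr}Q .
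$$

**(II)** *In Case II, let $J$ be any number with*
$$
J\ge J_0:=\frac1\pi\sqrt{8\big(1+\log(1+2G)\big)} .
$$
*Suppose $\mu\ge2\nu\lambda_1GJ$, and put $\theta=\nu\lambda_1G^2J^2/\mu$. Then*
$$
\limsup_{t\to\infty}\mathbb E\|v(t)\|^2\le4\mu e^{\theta}\,\Sigma,
$$
$$
\limsup_{t\to\infty}\frac\nu T\int_t^{t+T}\mathbb E|Av|^2\,d\tau
\le2\Sigma\Big\{\mu^2+4e^{\theta}\Big[\frac\mu T+J^2\Big(\frac1T+\nu\lambda_1\Big)\nu\lambda_1G^2\Big]\Big\}.
$$

Part (I) is Theorem 4.1 of [BOT], in the numbering of the arXiv version. Part (II) contains their Theorem 4.5. That theorem uses one particular $J$, of order $\log G$, and has $8e^\theta$ and $4J^2$ in the last line where we have $4e^\theta$ and $J^2$. Section 4 checks that their $J$ is at least $J_0$.

## 2. Previous proofs and what is new

Azouani, Olson and Titi [AOT] introduced this algorithm for general interpolants. Without noise, they proved convergence in Case II for $\mu\gtrsim\nu\lambda_1G(1+\log(1+G))$. The same order appears in [FJKT] and [BBM]. Blömker, Law, Stuart and Zygalakis [BLSZ] treated noisy Fourier observations, and [BOT] treated noisy general interpolants.

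Two recent papers address related problems. Bröcker, Del Sarto, Hieber, Palma and Zöchling [BDHPZ] prove an abstract mean-square estimate that allows multiplicative observation noise. Its thresholds and constants are unspecified, and it assumes a first-order approximation property, so it does not give the theorem above. Bessaih, Ferrario, Landoulsi and Zanella [BFLZ] prove $L^2$ synchronization when the noise is in the dynamics. I know of no earlier proof of the explicit $H^1$ bounds other than that of [BOT].

That proof follows the deterministic one and has four stages.

1. The Brézis–Gallouet inequality [BG] bounds the nonlinear term, at the cost of a factor $1+\log\big(|Av|^2/(\lambda_1\|v\|^2)\big)$.
2. A minimization lemma trades this factor for a logarithm of $|AU|$.
3. The bound $|AU(t)|^2\le c\nu^2\lambda_1^2(1+G)^4$, quoted from the time-analyticity paper [FJLRYZ], controls the new logarithm.
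4. After a Gronwall argument, stages 2 and 3 are repeated with other constants to obtain the time-averaged bound.

**The new step** is to write the nonlinear term in two ways, with the derivative on either vorticity. We use one form for the low frequencies of the advecting error and the other for its high frequencies. Viscosity then absorbs all frequencies above about $2G$ using only the enstrophy bound on $U$.

No logarithm of the error or of $|AU|$ appears, so stages 2 and 3 are not needed. Some dissipation is left over, so stage 4 is not needed either. All that remains of stage 1 is the linear Fourier estimate (4) below. This estimate is standard: it is the first step of the usual proof of the Brézis–Gallouet inequality, and a version appears in [FJKT, §2].

Part (I) already had a short proof, and we keep its method. The gain there is that one differential inequality gives both bounds. The treatment of the feedback term follows [AOT, BOT]. Lemma 2 is a standard Gronwall argument with an averaged coefficient, as in [JT, BOT, BDHPZ].

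Besides Ladyzhenskaya's inequality, the only result we quote is Itô's formula for a squared norm.

> **Itô's formula** [KR]. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of separable Hilbert spaces, and let $W$ be an $\mathcal H$-valued Wiener process. Suppose $dx=y\,dt+\mu\,dW$ with $x(0)\in\mathcal H$, where $x$ and $y$ are progressively measurable and, almost surely, $x\in L^2_{\rm loc}(\mathcal V)$ and $y\in L^2_{\rm loc}(\mathcal V')$. Then
> $$d|x|_{\mathcal H}^2=\big(2\langle y,x\rangle+\mu^2\,\mathbb E|W(1)|_{\mathcal H}^2\big)\,dt+dM$$
> for a continuous local martingale $M$.

## 3. Proof

### 3.1. The nonlinear term

For an integer $N\ge1$ put $K_N=\frac1\pi\sqrt{8(1+\log N)}$.

**Lemma 1.** *Let $U,v\in D(A)$, $u=U+v$ and $b=(B(u,u)-B(U,U),Av)$. For every integer $N>2\|U\|/(\nu\sqrt{\lambda_1})$,*
$$
2|b|\le K_N|AU|\,\|v\|^2+\frac\nu2|Av|^2 .
$$

*Proof.* By density we may take $U$ and $v$ smooth. Let $\omega=\operatorname{curl}v$ and $\Omega=\operatorname{curl}U$. Then $|\omega|=\|v\|$ and $|\nabla\omega|=|Av|$, and likewise for $\Omega$. Since $(w,Av)=(\operatorname{curl}w,\omega)$ and $\operatorname{curl}B(u,u)=u\cdot\nabla\operatorname{curl}u$, incompressibility gives
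$$
b=\int(u\cdot\nabla\omega+v\cdot\nabla\Omega)\,\omega=\int(v\cdot\nabla\Omega)\,\omega=-\int(v\cdot\nabla\omega)\,\Omega .
$$
The last two expressions yield
$$
|b|\le\|v\|_\infty\,\min\big\{\,|AU|\,\|v\|,\ \ \|U\|\,|Av|\,\big\}. \tag{3}
$$

Write $v=\sum_{k\ne0}\hat v_ke^{2\pi ik\cdot x/L}$, so that
$$
\|v\|^2=4\pi^2\sum|k|^2|\hat v_k|^2,\qquad |Av|^2=4\pi^2\lambda_1\sum|k|^4|\hat v_k|^2 .
$$
There are $8n$ lattice points with $|k|_\infty=n$. Hence
$$
\sum_{0<|k|_\infty\le N}|k|^{-2}\le8(1+\log N),\qquad \sum_{|k|_\infty>N}|k|^{-4}\le\frac4{N^2}.
$$
Applying Cauchy–Schwarz to the corresponding two parts of $\sum|\hat v_k|$ gives
$$
2\|v\|_\infty\le K_N\|v\|+\frac{2}{\pi N\sqrt{\lambda_1}}\,|Av|. \tag{4}
$$

Insert (4) into (3). Pair the first term of (4) with the first entry of the minimum, and the second term with the second entry:
$$
2|b|\le K_N|AU|\,\|v\|^2+\frac{2\|U\|}{\pi N\sqrt{\lambda_1}}\,|Av|^2 .
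$$
The last coefficient is less than $\nu/\pi$. ∎

### 3.2. The reference flow

Taking $U=0$ in (3) shows that $(B(w,w),Aw)=0$ for all $w\in D(A)$. Testing (1) with $AU$ and using Young's inequality therefore gives
$$
\frac d{dt}\|U\|^2+\nu|AU|^2\le\frac{|f|^2}{\nu}=\nu^3\lambda_1^2G^2 .
$$
Using $|AU|^2\ge\lambda_1\|U\|^2$ for the first bound and integrating for the second, we get
$$
\limsup_{t\to\infty}\|U(t)\|\le\nu\sqrt{\lambda_1}\,G,\qquad
\int_s^t|AU|^2\le\frac{\|U(s)\|^2}{\nu}+\nu^2\lambda_1^2G^2(t-s). \tag{5}
$$
These are the only estimates on $U$ that we need.

### 3.3. Taking expectations

**Lemma 2.** *Let $X,Z\ge0$ be progressively measurable, with $X(0)$ deterministic and $dX=(F+q)\,dt+dM$. Here $q\ge0$ is a constant and $M$ is a continuous local martingale. Suppose*
$$
F+Z\le(g-\gamma)X,
$$
*where $g\ge0$ is deterministic and locally integrable on $[0,\infty)$. Suppose also that, for constants $\theta\ge0$ and $0\le\delta<\gamma$,*
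$$
\int_s^tg\le\theta+\delta(t-s)\qquad\text{whenever } t\ge s\ge t_0 .
$$
*Then, with $Y=qe^\theta/(\gamma-\delta)$,*
$$
\limsup_{t\to\infty}\mathbb EX(t)\le Y,\qquad
\limsup_{t\to\infty}\frac1T\int_t^{t+T}\mathbb EZ\le q+Y\Big(\frac{1+\theta}T+\delta\Big).
$$

*Proof.* Let $\Phi(t)=\int_0^t(\gamma-g)$. Then $d(e^\Phi X)\le qe^\Phi dt+e^\Phi dM$. Stop the local martingale, take expectations and apply Fatou's lemma to get
$$
\mathbb EX(t)\le e^{-\Phi(t)}X(0)+q\int_0^te^{\Phi(s)-\Phi(t)}\,ds .
$$
For $t\ge s\ge t_0$ we have $\Phi(s)-\Phi(t)\le\theta-(\gamma-\delta)(t-s)$. In particular $\Phi(t)\to\infty$, so the contributions of $X(0)$ and of $s\le t_0$ tend to zero. The rest is at most $Y$.

Next, integrate $dX+Z\,dt\le(gX+q)\,dt+dM$ over $[t,t+T]$. The same stopping argument gives
$$
\int_t^{t+T}\mathbb EZ\le\mathbb EX(t)+\int_t^{t+T}g\,\mathbb EX+qT .
$$
By the first part, the upper limit of the right side is at most $Y(1+\theta+\delta T)+qT$. ∎

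### 3.4. Proof of the theorem

The error satisfies
$$
dv+[\nu Av+B(u,u)-B(U,U)+\mu\Pi R_hv]\,dt=\mu\,dW .
$$
We apply Itô's formula in $D(A)\subset V\subset H$ for part (II), and in $V\subset H\subset V'$ for part (I). The drift has the required integrability because $|B(w,w)|\le C|Aw|\,\|w\|$ and $\|B(w,w)\|_{V'}\le C_{\rm L}|w|\,\|w\|$, respectively.

**Part (II).** For $X=\|v\|^2$ we have $dX=(F+q)\,dt+dM$, with $q=\mu^2\Sigma$ and
$$
F=-2\nu|Av|^2-2\mu\|v\|^2+2\mu(v-R_hv,Av)-2b .
$$
Young's inequality and the assumptions of Case II give
$$
2\mu(v-R_hv,Av)\le\frac{2\mu^2}\nu|v-R_hv|^2+\frac\nu2|Av|^2\le\mu\|v\|^2+\nu|Av|^2 .
$$

Apply Lemma 1 with the least admissible integer $N=N(t)$. This is a bounded deterministic function of $t$. We obtain
$$
F+\frac\nu2|Av|^2\le\big(K_{N(t)}|AU|-\mu\big)X\le\Big(g-\frac\mu2\Big)X,
\qquad g:=\frac{K_{N(t)}^2|AU|^2}{2\mu}.
$$

By (5), for large $t$ we have $N(t)\le\lfloor2G\rfloor+1$, and so $K_{N(t)}\le J_0\le J$. Suppose $G>0$. Then also $\|U(s)\|^2\le2\nu^2\lambda_1G^2$ for large $s$, and (5) gives
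$$
\int_s^tg\le\theta+\delta(t-s),\qquad
\delta:=\nu\lambda_1\theta=\frac{(\nu\lambda_1GJ)^2}{\mu}\le\frac\mu4 .
$$
If $G=0$, this holds for large $s$ with $\delta=0$ and any positive number in place of $\theta$, and we let that number tend to zero at the end.

Now apply Lemma 2 with $\gamma=\mu/2$ and $Z=\frac\nu2|Av|^2$. Since $Y\le4\mu e^\theta\Sigma$ and $\mu\theta=\nu\lambda_1G^2J^2$, its two conclusions give the two bounds in (II).

**Part (I).** For $X=|v|^2$ we have $q=\mu^2\operatorname{Tr}Q$. Since $\int(u\cdot\nabla v)\cdot v=0$,
$$
F=-2\nu\|v\|^2-2\mu|v|^2+2\mu(v-R_hv,v)-2\int v\cdot Sv,
$$
where $S$ is the symmetric part of $\nabla U$. By the assumptions of Case I, the third term is at most $\sqrt{2\mu\nu}\,|v|\,\|v\|$.

For the last term we use the classical strain estimate. The matrix $S$ is trace-free, so its eigenvalues are $\pm\rho$ with $\rho\ge0$. Incompressibility gives $2\int\rho^2=\int S:S=\frac12\|U\|^2$. Hence
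$$
2\Big|\int v\cdot Sv\Big|\le2\|\rho\|_{L^2}\|v\|_{L^4}^2\le C_{\rm L}\|U\|\,|v|\,\|v\| .
$$
One application of Young's inequality now gives
$$
F+\nu\|v\|^2\le(a-2\mu)X,\qquad a:=\frac{\big(\sqrt{2\mu\nu}+C_{\rm L}\|U\|\big)^2}{4\nu}.
$$
By (5) and the hypothesis on $\mu$, we have $\limsup C_{\rm L}\|U\|\le\frac12\sqrt{\mu\nu}$. Thus $\limsup a\le\frac14(\sqrt2+\frac12)^2\mu<\mu$, and $g:=(a-\mu)_+$ vanishes for large $t$.

Lemma 2 with $\gamma=\mu$, $\theta=\delta=0$ and $Z=\nu\|v\|^2$ gives both bounds in (I). ∎

## 4. The constant of Bessaih, Olson and Titi

Theorem 4.5 of [BOT] uses
$$
J_{\rm BOT}=2C_{\rm B}(2+\beta)(1+\ell),\qquad \beta=\log(2C_{\rm B}c^{1/2}),\qquad \ell=\log(1+G).
$$
Here $c$ is the unspecified absolute constant in their upper bound on $|AU|^2$, and $C_{\rm B}$ is a constant for which
$$
\|v\|_\infty\le C_{\rm B}\|v\|\Big(1+\log\frac{|Av|^2}{\lambda_1\|v\|^2}\Big).
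$$

The constant $c$ is understood to be large enough that $\beta\ge0$. This normalization is implicit in [BOT]: their proof uses $\beta+2\ell\le(2+\beta)(1+\ell)$, which holds for all $G$ exactly when $\beta\ge0$.

The field $v=(\sin(2\pi x_2/L),0)$ has $\|v\|_\infty=1$, $\|v\|=\pi\sqrt2$ and $|Av|^2=\lambda_1\|v\|^2$. So $C_{\rm B}\ge1/(\pi\sqrt2)$. Since $\log(1+2G)\le2\ell$,
$$
J_{\rm BOT}\ge4C_{\rm B}(1+\ell)\ge\frac{\sqrt8}\pi\sqrt{1+2\ell}\ge J_0 .
$$
Part (II) with $J=J_{\rm BOT}$ therefore gives their theorem over its whole range of $\mu$, $h$ and $T$.

## 5. Two by-products

**Fewer observations.** The corollaries of [BOT] follow from the two theorems by inserting the trace of the noise, so they follow from ours as well. Taking $J=J_0$ improves those for nodal data when $G$ is large:

- It suffices to have $L^2/h^2$ of order $G\sqrt{\log G}$, in place of $G\log G$. This includes the noise-free case $Q=0$.
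- The choice $\mu=\nu\lambda_1G^2J_0^2$ makes $\theta=1$. It removes the exponential factor with $L^2/h^2$ of order $G^2\log G$, in place of $G^2\log^2G$.

**Time-dependent forces.** The force enters the proof only through (5). The theorem therefore holds for every deterministic $f\in L^\infty(0,\infty;H)$, with $G=\operatorname{ess\,sup}_t|f(t)|/(\nu^2\lambda_1)$. No time regularity of $f$ is needed.

## References

[AOT] A. Azouani, E. Olson, E. S. Titi, *Continuous data assimilation using general interpolant observables*, J. Nonlinear Sci. 24 (2014), 277–304.

[BBM] A. Biswas, K. R. Brown, V. R. Martinez, *Mesh-free interpolant observables for continuous data assimilation*, arXiv:2108.05309.

[BDHPZ] J. Bröcker, G. Del Sarto, M. Hieber, F. Palma, T. Zöchling, *Continuous data assimilation for semilinear parabolic equations with multiplicative observation noise*, arXiv:2605.10322.

[BFLZ] H. Bessaih, B. Ferrario, O. Landoulsi, M. Zanella, *Continuous data assimilation for 2D stochastic Navier–Stokes equations*, arXiv:2512.15184.

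[BG] H. Brézis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[BLSZ] D. Blömker, K. J. H. Law, A. M. Stuart, K. C. Zygalakis, *Accuracy and stability of the continuous-time 3DVAR filter for the Navier–Stokes equation*, Nonlinearity 26 (2013), 2193–2219.

[BOT] H. Bessaih, E. Olson, E. S. Titi, *Continuous data assimilation with stochastically noisy data*, Nonlinearity 28 (2015), 729–753; arXiv:1406.1533.

[FJKT] C. Foias, M. S. Jolly, R. Kravchenko, E. S. Titi, *A unified approach to determining forms for the 2D Navier–Stokes equations – the general interpolants case*, Russian Math. Surveys 69 (2014), 359–381; arXiv:1309.0247.

[FJLRYZ] C. Foias, M. S. Jolly, R. Lan, R. Rupam, Y. Yang, B. Zhang, *Time analyticity with higher norm estimates for the 2D Navier–Stokes equations*, IMA J. Appl. Math. 80 (2015), 766–810.

[JT] D. A. Jones, E. S. Titi, *Determining finite volume elements for the 2D Navier–Stokes equations*, Physica D 60 (1992), 165–174.

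[KR] N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981), 1233–1277.
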